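# A short proof of the Cayley decomposition theorem of polyhedral adjunction theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Rocco, Haase, Nill and Paffenholz proved that a lattice polytope of large ℚ-codegree is a Cayley sum of polytopes of small dimension. We give a one-page proof that uses only hyperplane separation and Carathéodory's theorem. It yields a stronger, sharp bound and proves their conjecture that ℚ-codegree greater than $(n+1)/2$ suffices in dimension $n$. The same method answers their question on dual defective toric varieties.

## 1. Introduction

Throughout, $P\subset\mathbb R^n$ is an $n$-dimensional lattice polytope with $n\ge1$. We write $\Delta_n=\operatorname{conv}(0,e_1,\dots,e_n)$, and $\cong$ denotes equivalence under affine automorphisms of $\mathbb Z^n$. An affine function is *integral* if it takes integer values on $\mathbb Z^n$.

Each facet of $P$ has a *facet function* $f(x)=\langle a,x\rangle-b$, which vanishes on the facet and whose linear part $a$ is the primitive inner normal. Facet functions are integral, nonconstant, and nonnegative on $P$. Let $\mathcal F$ be the set of them. The *ℚ-codegree* $\mu=\mu(P)$ is defined by

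$$
\frac1\mu=\max_{x\in\mathbb R^n}\ \min_{f\in\mathcal F}f(x). \tag{1}
$$

The maximum exists and is positive, because the minimum is continuous, positive in the interior of $P$, and negative outside $P$. Equivalently, $1/\mu$ is the largest $s$ for which the adjoint polytope $P^{(s)}=\{x: f(x)\ge s\text{ for all }f\in\mathcal F\}$ is nonempty.

We say that $P$ is a *Cayley sum* of $r+1$ nonempty lattice polytopes $P_0,\dots,P_r\subset\mathbb R^{n-r}$ if

$$
P\cong\operatorname{conv}\bigl(P_0\times\{0\},\ P_1\times\{e_1\},\ \dots,\ P_r\times\{e_r\}\bigr).
$$

The sum is *nontrivial* if $r\ge1$. A polytope is a nontrivial Cayley sum exactly when it has *lattice width one*, that is, when some integral affine function maps it onto $[0,1]$.

### Known results

The main theorem of Di Rocco, Haase, Nill and Paffenholz is the following.

**Theorem 1** ([DHNP, Theorem 3.4]). *Let $P\not\cong\Delta_n$, and put*

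$$
d(P)=\begin{cases}2(n-\lfloor\mu\rfloor)&\text{if }\mu\notin\mathbb Z,\\ 2(n-\mu)+1&\text{if }\mu\in\mathbb Z.\end{cases}
$$

*If $n>d(P)$, then $P$ is a Cayley sum of lattice polytopes in $\mathbb R^m$ with $m\le d(P)$.*

Their proof extends the argument of Haase, Nill and Payne for Gorenstein polytopes [HNP, Theorem 3.1]. It first projects $P$ repeatedly, until the maximum in (1) is attained at a single point. It then constructs an auxiliary $(n+1)$-dimensional lattice polytope in the dual space and computes its codegree. Finally it applies a decomposition lemma, proved using $h^*$-polynomials, Ehrhart–Macdonald reciprocity and Stanley's monotonicity theorem, and treats three cases.

Garzón Mora and Haase [GH1, Theorem 4.3] extended Theorem 1 to the Fine ℚ-codegree with essentially the same proof. The recent treatment of the Gorenstein case by Knupfer and Nill [KN, §3.2] also follows [HNP]. I know of no other proof.

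It is conjectured in [DHNP, Conjecture 3 and §3.3] that $\mu>(n+1)/2$ already makes $P$ a nontrivial Cayley sum of polytopes of dimension at most $\lfloor2(n+1-\mu)\rfloor$. Theorem 1 misses the range $(n+1)/2<\mu<(n+2)/2$ for even $n$. The conjecture was proved for simplices in [DHNP, §3.3] and is listed as open in [GH1].

### What is new

We give a direct proof of a stronger statement.

**Theorem 2.** *If $P\not\cong\Delta_n$, then $P$ is a Cayley sum of at least $2\mu-n$ lattice polytopes. Equivalently, $P$ is a Cayley sum of lattice polytopes in $\mathbb R^m$ with*

$$m\le2(n-\mu)+1.$$

**Theorem 2 implies Theorem 1.** If $\mu\in\mathbb Z$, the two bounds coincide. If $\mu\notin\mathbb Z$, then $m<2(n-\lfloor\mu\rfloor)+1$, so $m\le d(P)$. The hypothesis $n>d(P)$ makes the sum nontrivial. When the fractional part of $\mu$ exceeds $1/2$, we even get $m\le d(P)-1$.

**Theorem 2 implies the conjecture.** If $\mu>(n+1)/2$, then $2\mu-n>1$, so the sum is nontrivial, and $m\le\lfloor2(n+1-\mu)\rfloor-1$. The excluded polytope $\Delta_n$ has $\mu=n+1$ and is a Cayley sum of points.

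The idea is to write the constant function $1$ as a weighted sum of at most $n+1$ facet functions, with total weight $\mu$. The functions of weight greater than $1/2$ then define the Cayley structure. No projection to the core, auxiliary polytope or Ehrhart theory is needed.

Section 2 contains the whole proof. Section 3 gives further consequences of the method, which are not needed for Theorems 1 and 2.

## 2. The proof

We use two textbook facts about finite sets of vectors in a real vector space.

- *Separation.* If $0$ is not in their convex hull, then some linear functional is positive on all of them.
- *Carathéodory's theorem.* Every nonzero vector in the cone they generate is a positive combination of linearly independent ones.

We also use the standard way of recognizing a Cayley sum [BN, Proposition 2.3], and include its proof.

**Lemma 3.** *Let $g_0,\dots,g_r$ be nonzero integral affine functions that are nonnegative on $P$ and satisfy $g_0+\dots+g_r=1$. Then $P$ is a Cayley sum of $r+1$ lattice polytopes.*

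*Proof.* At each vertex of $P$, one $g_i$ equals $1$ and the others vanish. As $P$ is full-dimensional, each $g_i$ equals $1$ at some vertex $v_i$. Translate so that $v_0=0$. Then $\pi=(g_1,\dots,g_r)\colon\mathbb Z^n\to\mathbb Z^r$ is linear and $\pi(v_i)=e_i$ for $i\ge1$. Hence

$$\mathbb Z^n=\ker\pi\oplus\mathbb Zv_1\oplus\dots\oplus\mathbb Zv_r\cong\mathbb Z^{n-r}\times\mathbb Z^r.$$

In these coordinates every vertex lies over one of $0,e_1,\dots,e_r$, and each of these points occurs. ∎

### Proof of Theorem 2

**Step 1: write $1$ as a weighted sum.** Let $x_0$ attain the maximum in (1), and let $T=\{f\in\mathcal F: f(x_0)=1/\mu\}$. The convex hull of the linear parts of the functions in $T$ contains $0$. Otherwise, by separation, they would all increase strictly in some direction, and a small step from $x_0$ in that direction would increase the minimum in (1).

So some convex combination of the functions in $T$ is constant, necessarily with value $1/\mu>0$. By Carathéodory's theorem, there are linearly independent $f_1,\dots,f_k\in T$ and weights $\lambda_i>0$ with

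$$
\lambda_1f_1+\dots+\lambda_kf_k=1. \tag{2}
$$

These satisfy

$$
k\le n+1,\qquad \lambda_1+\dots+\lambda_k=\mu,\qquad \lambda_i\le1. \tag{3}
$$

The first holds because the affine functions form a space of dimension $n+1$. For the second, evaluate (2) at $x_0$. For the third, evaluate (2) at a vertex where $f_i\ne0$: there $f_i\ge1$ and all other terms are nonnegative.

**Step 2: keep the weights above $1/2$.** Number the terms so that $\lambda_1,\dots,\lambda_t$ are the weights greater than $1/2$, where $t=0$ is allowed. By (3), $\mu\le t+\frac12(n+1-t)$, that is,

$$
t+1\ge2\mu-n. \tag{4}
$$

By (2), the value of $f_1+\dots+f_t$ at any vertex is less than $2$. This value is an integer, so it is at most $1$. Thus the integral affine function

$$f_0=1-f_1-\dots-f_t$$

is nonnegative on $P$.

**Step 3: conclude.** If $f_0\neq0$, then Lemma 3 applied to $f_0,\dots,f_t$ gives $t+1$ summands, and (4) finishes the proof.

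If $f_0=0$, then evaluating at $x_0$ gives $t=\mu$, and Lemma 3 applied to $f_1,\dots,f_t$ gives $t$ summands. A Cayley sum with $n+1$ summands is $\Delta_n$, so $t\le n$. Hence $t\ge2t-n=2\mu-n$. ∎

**Provenance.** Step 1 is linear programming duality. Positive dependences among the normals of the functions in $T$ also appear in [DHNP, Lemma 2.2] and [GH2, §3]. For simplices, the weights in (2) are those in the formula for $\mu$ in [DHNP, §3.3]. The plan of expanding the constant function in facet functions and then applying Lemma 3 comes from [HNP] and [DHNP]. Those proofs split off the integer parts of the coefficients and bound the remainder by Ehrhart theory. The new ingredient is Step 2, which rounds the coefficients to the nearest integer (with ties rounded down), after which the count (4) is immediate.

## 3. Further consequences

### 3.1. The bound is sharp

For $1\le m\le n$, let

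$$P=\operatorname{conv}(0,2e_1,\dots,2e_m,e_{m+1},\dots,e_n).$$

Its facet functions are $x_1,\dots,x_n$ and $h=2-\sum_{i\le m}x_i-2\sum_{i>m}x_i$. They form a basis of the affine functions, so (2) must be the identity

$$\tfrac12(h+x_1+\dots+x_m)+x_{m+1}+\dots+x_n=1.$$

By (3), $2\mu-n=n-m+1$. The vertices $0,2e_1,\dots,2e_m$ are congruent modulo $2$, so they belong to the same summand in every Cayley decomposition. There are therefore at most $n-m+1$ summands. Thus the bound $2\mu-n$ is attained for each of the values $1,\dots,n$.

### 3.2. The Fine ℚ-codegree

For $a\in\mathbb Z^n\setminus\{0\}$, put $f_a(x)=\langle a,x\rangle-\min_{y\in P}\langle a,y\rangle$. The *Fine ℚ-codegree* $\mu^F$ of [GH1] is defined by

$$1/\mu^F=\sup\{s>0:\text{ some }x\text{ satisfies }f_a(x)\ge s\text{ for all }a\in\mathbb Z^n\setminus\{0\}\}.$$

The facet functions are among the $f_a$, so $\mu^F\ge\mu$.

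**Proposition 4.** *Statements (2) and (3), with suitable functions $f_a$ in place of facet functions, and Theorem 2 all hold with $\mu^F$ in place of $\mu$.*

*Proof.* By Gordan's lemma, the lattice points in each normal cone of $P$ form a finitely generated monoid. Let $H\subset\mathbb Z^n\setminus\{0\}$ be a finite set containing generators of all these monoids, together with the primitive facet normals. The map $a\mapsto f_a$ is additive on each normal cone, so every $f_a$ is a nonempty sum of functions $f_h$ with $h\in H$. Hence $\mu^F$ is given by (1) with $\mathcal F=\{f_h:h\in H\}$.

This is again a finite set of nonconstant integral affine functions that are nonnegative on $P$, and it contains the facet functions. Section 2 uses nothing else about $\mathcal F$. ∎

This recovers and strengthens [GH1, Theorem 4.3]. From now on we use (2) and (3) for $\mu^F$. The results below then also hold for the smaller number $\mu$.

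### 3.3. The threshold case

For $\mu$ and lattice simplices, the next result is in [DHNP, §3.3], from which we take the final parity argument.

**Proposition 5.** *If $\mu^F\ge(n+1)/2$, then $P$ has lattice width one or $P\cong2\Delta_n$.*

*Proof.* Suppose that $P$ does not have lattice width one. Then each $f_i$ in (2) is at least $2$ at some vertex $v_i$, so $\lambda_i\le1/2$. By (3), $k=n+1$ and all $\lambda_i=1/2$. Therefore $\sum_i f_i=2$ and $f_j(v_i)=2\delta_{ij}$.

Translate $v_{n+1}$ to the origin and use $f_1,\dots,f_n$ as coordinates. Then $P$ contains $0,2e_1,\dots,2e_n$ and lies in $\{y\ge0:\sum_j y_j\le2\}$, so it becomes $2\Delta_n$. The original lattice becomes a lattice $\Lambda$ with $2\mathbb Z^n\subseteq\Lambda\subseteq\mathbb Z^n$.

If $\Lambda\ne\mathbb Z^n$, then $\Lambda/2\mathbb Z^n$ lies in a hyperplane of $\mathbb F_2^n$. So $\frac12\sum_{j\in J}f_j$ is integral for some nonempty $J\subseteq\{1,\dots,n\}$. This function maps $P$ onto $[0,1]$, a contradiction. Hence $\Lambda=\mathbb Z^n$ and $P\cong2\Delta_n$. ∎

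### 3.4. Dual defect

Let $A=P\cap\mathbb Z^n$ and $N=|A|$. Let $X_A\subseteq\mathbb P^{N-1}$ be the closure of the image of $(\mathbb C^*)^n$ under $z\mapsto(z^a)_{a\in A}$, and let $X_A^*$ be its projective dual. The *dual defect* is $\operatorname{def}X_A=N-2-\dim X_A^*$, with $\dim\varnothing=-1$. The variety $X_A$ is *dual defective* if this number is positive.

Following Dickenstein and Nill, who settled the smooth case [DN], the question closing [DHNP, §4] asks whether $\mu>(n+2)/2$ implies that $X_A$ is dual defective. It is shown there that $\mu\ge(3n+4)/4$ suffices, as does $\mu\ge(3n+3)/4$ for integral $\mu$. The answer to the question is yes.

**Theorem 6.** *We have $\operatorname{def}X_A\ge2\mu^F-n-2\ge2\mu-n-2$.*

*Proof.* Let $V$ be the $(n+1)$-dimensional space of complex affine functions, and let

$$K=\Bigl\{c\in\mathbb C^A:\ \sum_{a\in A}c_af(a)=0\text{ for all }f\in V\Bigr\}.$$

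Then $\mathbb C^A/K\cong V^*$. For $c\in K$, define a bilinear form on $V$ by $B_c(f,g)=\sum_ac_af(a)g(a)$. We first derive the standard formula

$$
\operatorname{def}X_A=n-\max_{c\in K}\operatorname{rank}B_c \tag{5}
$$

from the Horn–Kapranov parametrization [K]; compare [GST, Lemma 3.7].

The hyperplane with coefficient vector $c$ is tangent to $X_A$ at the image of $\mathbf 1=(1,\dots,1)$ exactly when $c\in K$. Moving this point by the torus, we see that the affine cone over $X_A^*$ is the closure of the image of

$$(\mathbb C^*)^n\times K\to\mathbb C^A,\qquad(z,c)\mapsto(z^ac_a)_{a\in A}.$$

The dimension of this cone is the maximal rank of the differential, and by equivariance it suffices to consider the points $(\mathbf 1,c)$. There the differential has image $K+\{(f(a)c_a)_a:f\in V\}$. Modulo $K$, the vector $(f(a)c_a)_a$ is the functional $B_c(f,\cdot)\in V^*$. So the rank is $N-n-1+\operatorname{rank}B_c$, which gives (5).

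Now extend the functions in (2) to a basis $f_1,\dots,f_{n+1}$ of $V$, and put $\lambda_i=0$ for $i>k$. We claim that

$$\lambda_i+\lambda_j>1\quad\Longrightarrow\quad B_c(f_i,f_j)=0.$$

All weights are at most $1$, so the hypothesis forces $i,j\le k$. If $i\ne j$, then by (2) the nonnegative integers $f_i(a)$ and $f_j(a)$ cannot both be positive, so $f_if_j=0$ on $A$. If $i=j$, then $\lambda_i>1/2$, so $f_i$ takes only the values $0$ and $1$ on $A$. In that case $B_c(f_i,f_i)=\sum_ac_af_i(a)=0$. This proves the claim.

Let $\rho=\operatorname{rank}B_c$. Expanding a nonzero $\rho\times\rho$ minor of the matrix $(B_c(f_i,f_j))$, we find $\rho$ nonzero entries in distinct rows and distinct columns. By the claim, each of their positions $(i,j)$ satisfies $1\le(1-\lambda_i)+(1-\lambda_j)$. Summing over these positions and using $\lambda_i\le1$, we get

$$\rho\le2\sum_{i=1}^{n+1}(1-\lambda_i)=2(n+1-\mu^F).$$

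Together with (5), this proves the theorem. ∎

## References

[BN] V. Batyrev and B. Nill, *Combinatorial aspects of mirror symmetry*, Contemp. Math. 452 (2008), 35–66.

[DHNP] S. Di Rocco, C. Haase, B. Nill and A. Paffenholz, *Polyhedral adjunction theory*, Algebra Number Theory 7 (2013), 2417–2446; arXiv:1105.2415.

[DN] A. Dickenstein and B. Nill, *A simple combinatorial criterion for projective toric manifolds with dual defect*, Math. Res. Lett. 17 (2010), 435–448.

[GH1] S. Garzón Mora and C. Haase, *Fine polyhedral adjunction theory*, arXiv:2302.04074.

[GH2] S. Garzón Mora and C. Haase, *Classifying the Fine polyhedral spectrum*, arXiv:2601.03145.

[GST] M. Goertz, B. Sturmfels and S. Telen, *The logarithmic A-discriminant*, arXiv:2610.29204.

[HNP] C. Haase, B. Nill and S. Payne, *Cayley decompositions of lattice polytopes and upper bounds for $h^\ast$-polynomials*, J. Reine Angew. Math. 637 (2009), 207–216.

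[K] M. Kapranov, *A characterization of A-discriminantal hypersurfaces in terms of the logarithmic Gauss map*, Math. Ann. 290 (1991), 277–285.

[KN] J. Knupfer and B. Nill, *Decomposing Gorenstein polytopes of large index*, arXiv:2609.18873.
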